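\documentclass{article}

\usepackage{amsmath, amssymb, amsthm, fullpage}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tp}{\operatorname{tp}}
\def\phi{\varphi}

\begin{document}

\title{Keisler's Order Detects When Forking is a Null Ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We construct, in ZFC, a regular ultrafilter which saturates exactly those low theories in which forking is the null ideal of a Keisler measure, and remains so after adding random reals. These theories therefore form a dividing line in Keisler's order.
\end{abstract}

Keisler \cite{Keisler} proposed to compare complete countable theories by how hard it is to saturate their ultrapowers. Given a regular ultrafilter $\cD$ on $\lambda$, either all or none of the ultrapowers $M^\lambda/\cD$ with $M \models T$ are $\lambda^+$-saturated, and in the first case we say that $\cD$ \emph{saturates} $T$. Write $T_0 \trianglelefteq T_1$ when each regular ultrafilter that saturates $T_1$ also saturates $T_0$. A \emph{dividing line} is a class of theories closed downward under $\trianglelefteq$. The basic problem is to find out which model-theoretic properties define dividing lines.

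Few are known. The first two, the failure of the finite cover property and stability, are due to Shelah \cite{ShelahIso}. Malliaris and Shelah \cite{DividingLine} moved the construction of ultrafilters to complete Boolean algebras, and asked whether the classes of theories attached to particular algebras have good internal descriptions. They went on to find infinitely many classes among the generic clique-free hypergraphs $T_{n,k}$ \cite{InfManyClass}, and to show from a supercompact cardinal that simplicity is a dividing line \cite{Optimals}. From the same hypothesis Ulrich \cite{NotLinear} showed that $T_{n,k}$ is incomparable with a simple theory of Casanovas. Ulrich then proved in ZFC that lowness is a dividing line \cite{Low}, and found others governed by higher amalgamation \cite{Amalgamation}. More recently Malliaris and Shelah obtained continuum many classes, and theories incomparable with $T_{n,k}$, in ZFC \cite{NotSimple, BAView}. For this they built Boolean algebras to fit a specific family of theories.

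Here we answer the question of Malliaris and Shelah for the measure algebra, and obtain a new dividing line. Call a simple theory \emph{measured} if, over any model, the formulas which fork over a given countable set are exactly the null sets of some Keisler measure. Call it \emph{persistently measured} if this stays true when any number of random reals are added. We prove that for all large $\lambda$, a single regular ultrafilter on $\lambda$ saturates the low, persistently measured theories and no others (Theorem~\ref{Main}). Shelah \cite{Simple} characterized simplicity by a chain condition on the algebra of formulas modulo forking. Our result says that Keisler's order also registers whether this algebra carries a measure.

The new class contains the stable theories and the simple theories with the fractional Helly property, such as pseudofinite fields. It contains no $T_{n,k}$. It also splits a family of binary theories $T_f$, in all of which forking is caused by equality alone: $T_f$ belongs to the class just when $\sum_n 1/f(n)$ converges. Two limitations should be stated. We do not know whether ``persistently'' can be dropped. And the theorem concerns low theories, so it does not decide whether simplicity is a dividing line in ZFC, nor does it identify the maximal class.

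We begin with the framework of \cite{DividingLine}, phrased with Boolean values as in \cite{BVModels}. Let $\cB$ be a complete Boolean algebra. A \emph{$\cB$-type} of $T$ in the variables $\overline{y}$ is a homomorphism $\psi \mapsto \|\psi\|$ from the algebra of formulas $\psi(\overline{y})$ modulo $T$ into $\cB$; in other words, it is a $\cB$-name for a complete type. The letters $x, y$ may stand for finite tuples. A \emph{$\lambda$-problem} for $T$ consists of a $\cB$-type in at most $\lambda$ variables and at most $\lambda$ formulas $\phi_\alpha(x, \overline{y})$. For a finite set $s$ of indices put
$$\phi_s = \bigwedge_{\alpha \in s} \phi_\alpha, \qquad \mathbf{a}_s = \|\exists x \, \phi_s(x, \overline{y})\|.$$
A \emph{solution} is a family $(\mathbf{b}_\alpha)$ with $\bigcap_{\alpha \in s} \mathbf{b}_\alpha \leq \mathbf{a}_s$ for all finite $s$. An ultrafilter $\cU$ on $\cB$ is \emph{$(\lambda, \cB, T)$-moral} if every $\lambda$-problem with all $\mathbf{a}_s \in \cU$ has a solution in $\cU$.

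The link with Keisler's order is separation of variables \cite{DividingLine}:

\begin{theorem}\label{Separation}
Let $\cU$ be an ultrafilter on a complete c.c.c.\ Boolean algebra $\cB$ of size at most $2^\lambda$. There is a regular ultrafilter $\cD$ on $\lambda$ such that for every $T$, $\cD$ saturates $T$ if and only if $\cU$ is $(\lambda, \cB, T)$-moral.
\end{theorem}
\begin{proof}
Since our wording of morality differs from the original, we give the deduction. The existence theorem of \cite{DividingLine} provides a surjective homomorphism $\mathbf{j}: \mathcal{P}(\lambda) \to \cB$ such that $\cD_0 = \mathbf{j}^{-1}(1)$ is a regular, $\lambda^+$-good filter. Thus, given sets $C_s \in \cD_0$ for nonempty finite $s \subseteq \lambda$, there is a point-finite family of sets $C'_\alpha \in \cD_0$ with $\bigcap_{\alpha \in s} C'_\alpha \subseteq C_s$. Put $\cD = \mathbf{j}^{-1}(\cU)$ and fix $M \models T$.

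A sequence $\overline{g}$ from $M^\lambda$ induces the $\cB$-type $\|\psi\| = \mathbf{j}\{t : M \models \psi(\overline{g}(t))\}$. Every $\cB$-type in at most $\lambda$ variables arises in this way. Indeed, lift each $\|\psi\|$ to $X_\psi \subseteq \lambda$. For a finite set $s$ of formulas, let $C_s$ be the set of $t$ for which the truth assignment ``$\psi$ holds iff $t \in X_\psi$'' on $s$ is consistent with $T$. Then $C_s \in \cD_0$, and we choose $\overline{g}(t)$ to realize this assignment on $\{\psi : t \in C'_\psi\}$.

It remains to see that $\{\phi_\alpha(x, \overline{g}/\cD)\}$ is realized just when the induced problem has a solution in $\cU$. A realization $h$ gives the solution $\mathbf{j}\{t : M \models \phi_\alpha(h(t), \overline{g}(t))\}$. Conversely, lift a solution to sets $B_\alpha \in \cD$. Let $C_s$ be the set of $t$ such that either $t \notin \bigcap_{\alpha \in s} B_\alpha$ or $\phi_s(x, \overline{g}(t))$ is consistent. Again $C_s \in \cD_0$, and we let $h(t)$ satisfy $\phi_\alpha(x, \overline{g}(t))$ for all $\alpha$ with $t \in B_\alpha \cap C'_\alpha$.
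\end{proof}

For a set $X$, let $\cR_X$ be the measure algebra of the usual product measure on $2^X$. We use the following standard facts; see \cite{Fremlin, Kunen}.
\begin{itemize}
\item $\cR_X$ is complete, c.c.c.\ and weakly homogeneous, and each of its elements is represented by a Borel set depending on countably many coordinates.
\item If $Y \subseteq X$ and $G \subseteq \cR_Y$ is generic, then $\cR_X/G$ is the algebra $\cR_{X \setminus Y}$ of $V[G]$.
\item (Maharam) If a Boolean algebra of size at most $\lambda$ carries a finitely additive probability measure, then it has a measure-preserving homomorphism into $\cR_\lambda$.
\end{itemize}
When $X$ is infinite, an ultrafilter $\cU$ on $\cR_X$ has elements of arbitrarily small measure. Hence there is a partition $(\mathbf{e}_n : n < \omega)$ of $1$ with no $\mathbf{e}_n$ in $\cU$.

As in \cite{NotLinear}, $T$ is \emph{low} if it is simple and for each $\phi(x, y)$ there is $k$ with the following property: whenever $(b_i)$ is indiscernible and $\{\phi(x, b_i)\}$ is $k$-consistent, this set is consistent. Simplicity and lowness are arithmetical properties of $T$, so forcing does not affect them. For the basic theory of forking in simple theories we refer to \cite{Wagner}.

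The next theorem is the argument of \cite[\S 9]{DividingLine}, run in the measure algebra.

\begin{theorem}\label{NonLow}
Suppose $\lambda > \aleph_0$ and $\aleph_0 \leq |X| \leq 2^\lambda$. If some ultrafilter $\cU$ on $\cR_X$ is $(\lambda, \cR_X, T)$-moral, then $T$ is low.
\end{theorem}
\begin{proof}
Take $\mathbf{j}$, $\cD$ and $(\mathbf{e}_n)$ as above, and choose $f : \lambda \to \omega$ with $\mathbf{j}(f^{-1}(n)) = \mathbf{e}_n$. By \cite{MalliarisFlex}, together with \cite{CSP} in the case of $SOP_2$, a regular ultrafilter saturating a theory that is not low is \emph{flexible}. Since $f/\cD$ is nonstandard, flexibility would give sets $X_\alpha \in \cD$, $\alpha < \lambda$, with each $t$ in at most $f(t)$ of them. For fixed $n$ the measures of the elements $\mathbf{j}(X_\alpha) \cap \mathbf{e}_n$ then sum to at most $n$. So only countably many $\mathbf{j}(X_\alpha)$ are nonzero, which is absurd.
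\end{proof}

For $n > k \geq 3$, let $T_{n,k}$ be the theory of the generic $k$-uniform hypergraph with no clique of size $n$. It is simple, and its only forking comes from equality. Let $\mathcal{C}_X$ be the Cohen algebra, the completion of the poset of finite partial functions from $X$ to $\omega$. The following case of \cite[Theorem 4.1]{InfManyClass}, stated in this form in \cite{NotLinear}, is needed only for the last corollary.

\begin{theorem}\label{Cohen}
If $\lambda = \aleph_{k-2}$, then $\mathcal{C}_{2^\lambda}$ carries a $(\lambda, \mathcal{C}_{2^\lambda}, T_{n,k})$-moral ultrafilter.
\end{theorem}

We turn to the model theory. A \emph{measure on $N$} in the variables $x$ is a Keisler measure, that is, a finitely additive probability measure on the definable subsets of $N^x$.

\begin{definition}
A simple theory $T$ is \emph{measured} if for every $N \models T$, every countable $A \subseteq N$ and every $x$, there is a measure $\nu$ on $N$ such that
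$$\nu(\phi(x, b)) = 0 \iff \phi(x, b) \mbox{ forks over } A.$$
It is \emph{persistently measured} if $\cR_Y$ forces it to be measured for every set $Y$, the empty set included.
\end{definition}

The measure is not required to be $A$-invariant, in contrast with the problem studied in \cite{Invariant}. In fact only one of the two implications has content:

\begin{lemma}\label{Positive}
A simple theory $T$ is measured if and only if for all $M \preceq N \models T$ with $M$ countable and all $\phi(x, y)$, some measure on $N$ is positive on every $\phi(x, b)$ that does not fork over $M$.
\end{lemma}
\begin{proof}
Assume the second condition, and let $A \subseteq N$ be countable. Take a Morley sequence $(N_i : i < |N|^+)$ over $A$ in $\tp(N/A)$, inside a model $N'$, and a countable $M \preceq N'$ containing $A$. A countable convex combination of the given measures is a measure $\nu$ on $N'$ which is positive on all formulas in $x$ that do not fork over $M$, hence on those that do not fork over $A$. Let $\nu_i$ be its pullback to $N$ along $N \cong N_i$.

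If $\phi(x, b)$ forks over $A$, then by Kim's lemma its copies in the $N_i$ are $k$-inconsistent for some $k$. Therefore $\sum_i \nu_i(\phi(x, b)) \leq k$, and only countably many terms are nonzero. There are only $|N|$ formulas, so some $\nu_i$ vanishes on all the forking ones.
\end{proof}

Lowness enters, as it does in \cite{Low}, by making nonforking an open condition.

\begin{lemma}\label{Open}
Let $T$ be low, let $k$ witness this for $\phi(x, y)$, and suppose that $\phi(x, b)$ does not fork over $A$. Then there are a finite tuple $c$ from $A$, a formula $\psi(y, z)$ true of $(b, c)$, and a number $\ell$, such that $T$ proves: for every $z$, any sequence of $\ell$ realizations of $\psi(y, z)$ has $k$ terms whose $\phi$-instances are jointly consistent. Consequently, in any model of $T$ in any forcing extension, $\psi(b', c')$ implies that $\phi(x, b')$ does not fork over $c'$.
\end{lemma}
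\begin{proof}
No infinite sequence of realizations of $\tp(b/A)$ has $k$-inconsistent $\phi$-instances. By compactness, some $\psi_0(y, c) \in \tp(b/A)$ and some $\ell$ have the required property for $z = c$. This property is expressed by a formula in $z$, which we conjoin with $\psi_0$. If $\psi(b', c')$ holds, then every $c'$-indiscernible sequence starting with $b'$ has $k$-consistent, hence consistent, $\phi$-instances.
\end{proof}

Before constructing ultrafilters we locate the class of measured theories. Following Chernikov and Jiang \cite{FHP}, say that $T$ has the \emph{fractional Helly property} if for each $\phi(x, y)$ there is $k$ such that for every $\alpha > 0$ there is $\beta > 0$ as follows. Whenever $b_1, \ldots, b_m$ is a sequence with $m \geq k$, and at least $\alpha \binom{m}{k}$ of the $k$-element sets of indices give consistent $\phi$-instances, some set of at least $\beta m$ indices does. They show that pseudofinite fields have this property, and they apply Kelley's criterion to forking much as we do below.

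\begin{lemma}\label{Examples}
Stable theories, and simple theories with the fractional Helly property, are low and persistently measured.
\end{lemma}
\begin{proof}
The hypotheses are absolute, so it is enough to prove that these theories are low and measured. Stable theories are low. In a stable theory a formula that does not fork over a countable model $M$ is realized in $M$, so any measure giving each point of $M^x$ positive mass satisfies Lemma~\ref{Positive}.

Now let $k$ witness the fractional Helly property for $\phi$. Taking $\alpha = 1$ shows that $k$ also witnesses lowness. By Lemma~\ref{Open}, the tuples $b \in N$ for which $\phi(x, b)$ does not fork over $M$ are covered by countably many sets $\psi(N, c)$. Fix one, with its number $\ell$. In a sequence of $m \geq \ell$ elements of $\psi(N, c)$, a proportion at least $1/\binom{\ell}{k}$ of the $k$-element sets of indices are consistent, so some $\beta m$ indices are. By repeating terms, this conclusion holds for all $m$. Kelley's theorem \cite{Kelley} says that under exactly this condition there is a measure giving every $\phi(x, b)$, $b \in \psi(N, c)$, mass at least $\beta$. A convex combination of these countably many measures is as required in Lemma~\ref{Positive}.
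\end{proof}

To show that $T_{n,k}$ is not measured we need a relation which cannot be recovered from countable data of lower arity. Given $\overline{a} \in A_1 \times \cdots \times A_m$, its $i$-th \emph{face} $\overline{a}^i$ is obtained by blanking out the $i$-th entry. A \emph{labeling} assigns to every face $w$ a real $r_w$, an $\omega$-sequence $s_w$ of arbitrary objects, and a countable set $F_w$. The \emph{pattern} of $\overline{a}$ records the reals $r_{\overline{a}^i}$ and which of the equations $s_{\overline{a}^i}(j) = s_{\overline{a}^{i'}}(j')$ hold. We call $\overline{a}$ \emph{free} if $a_i \notin F_{\overline{a}^i}$ for all $i$.

\begin{lemma}\label{Faces}
For each $m \geq 1$ there is a relation $E \subseteq A_1 \times \cdots \times A_m$ such that under any labeling, some free tuple in $E$ and some free tuple outside $E$ have the same pattern.
\end{lemma}
\begin{proof}
For $m = 1$ there is just one face, and any uncountable $E \subseteq \omega_1$ with uncountable complement works. Suppose $E$ works for $m$, with all $|A_i| \leq \kappa$ and $\kappa$ infinite. By the Erd\H{o}s--Rado theorem choose $\mu$ with $\mu \to (\kappa^+)^{2m}_{2^{\aleph_0}}$. We claim that
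$$E' = \{(\overline{a}, (D, \gamma)) : \overline{a} \in D\} \subseteq \mu^m \times (\mathcal{P}(\mu^m) \times \mu^+)$$
works for $m + 1$. Fix a labeling. The faces which omit the last entry are the tuples $\overline{a} \in \mu^m$.

Color an increasing $2m$-tuple from $\mu$ by the reals $r_{\overline{a}}$ and the equations $s_{\overline{a}}(j) = s_{\overline{b}}(j')$, where $\overline{a}, \overline{b}$ range over its increasing $m$-subtuples. In a homogeneous set of order type $\kappa^+$ take blocks $H_1 < \cdots < H_m$ of order type $\kappa$, and identify $A_i$ with a subset of $H_i \setminus \{\min H_i\}$. On $\prod_i A_i$, both $r_{\overline{a}}$ and the equations among the entries of $s_{\overline{a}}$ are constant. Moreover each function $\overline{a} \mapsto s_{\overline{a}}(j)$ is either injective or independent of some coordinate $i(j)$. For suppose that $s_{\overline{a}}(j) = s_{\overline{b}}(j)$ with $a_i < b_i$, and that $\overline{c}, \overline{c}'$ differ only at $i$. There is $\overline{d} \in \prod_i H_i$ which compares with each of $\overline{c}, \overline{c}'$, coordinate by coordinate, as $\overline{b}$ does with $\overline{a}$. Homogeneity gives $s_{\overline{c}}(j) = s_{\overline{d}}(j) = s_{\overline{c}'}(j)$.

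Choose $z = (E, \gamma)$ outside $\bigcup_{\overline{a} \in \mu^m} F_{\overline{a}}$. We label the faces $w = \overline{a}^i$ of $\prod_i A_i$. Let $r'_w = r_{(w, z)}$. Let $s'_w$ list, in a fixed manner, the entries of $s_{(w, z)}$ and the values $s_{\overline{a}}(j)$ with $i(j) = i$; these depend only on $w$. Let $F'_w$ consist of $F_{(w, z)}$ and all $a_i$ completing $w$ to a tuple $\overline{a}$ such that $s_{\overline{a}}(j)$ occurs in $s'_w$ for some $j$ of the injective kind. This set is countable.

By induction there are free $\overline{a} \in E$ and $\overline{b} \notin E$ with the same pattern. Then $(\overline{a}, z) \in E'$ and $(\overline{b}, z) \notin E'$ are free for the original labeling. Their patterns also agree, since the only entries not recorded in $s'$ are those of the injective kind, and by freeness these differ from all recorded entries.
\end{proof}

\begin{lemma}\label{Hypergraphs}
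No $T_{n,k}$ is measured.
\end{lemma}
\begin{proof}
Take $E \subseteq A_1 \times \cdots \times A_k$ from Lemma~\ref{Faces}, with the $A_i$ disjoint, and a further set $C$ of size $n - 1 - k$. Declare a $k$-element subset of $C \cup \bigcup_i A_i$ to be an edge if it has at most one point in each $A_i$, and either meets $C$ or belongs to $E$. Cliques have at most $n - 1$ points, so this hypergraph embeds in some $N \models T_{n,k}$.

For a face $w$, let $\phi_w(x)$ say that $x$ forms an edge with every $(k-1)$-element subset of $C \cup w$. Then $\bigwedge_i \phi_{\overline{a}^i}(x)$ says the same of $C \cup \overline{a}$. If $\overline{a} \in E$, this would create a clique of size $n$, so it is inconsistent. If $\overline{a} \notin E$, it is nonalgebraic and so does not fork over $\emptyset$. Thus if $T_{n,k}$ were measured, there would be a measure $\nu$ on $N$ with $\nu(\bigwedge_i \phi_{\overline{a}^i}) = 0$ exactly when $\overline{a} \in E$.

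Map the definable sets into some $\cR_X$, preserving measure. Represent the image of $\phi_w$ as $\{u \in 2^X : u \circ s_w \in D_w\}$, where $s_w \in X^\omega$ and $D_w \subseteq 2^\omega$ is Borel. Let $r_w$ code $D_w$, and let $F_w = \emptyset$. Now $\nu(\bigwedge_i \phi_{\overline{a}^i})$ is determined by the pattern of $\overline{a}$, contrary to the choice of $E$.
\end{proof}

Our last examples are variants of the theories of \cite{NotSimple}, with dense graphs in place of sparse ones. Let $f : \omega \to \omega \setminus \{0, 1\}$ tend to infinity. The language has unary predicates $P$, $Q$ and $C_{n,i}$ (for $n < \omega$, $i < f(n)$), and a binary relation $R$. Consider these universal axioms:
\begin{enumerate}
\item $P$ and $Q$ partition the universe, and $R \subseteq P \times Q$;
\item For each $n$ the $C_{n,i}$ partition the universe, so that every element has a \emph{code} in $\prod_n f(n)$;
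\item If $R(a, b)$, then the codes of $a$ and $b$ differ at every $n$.
\end{enumerate}
They have a model completion $T_f$. Its extension axioms say the following, along with the same statement with $P$ and $Q$ exchanged. Suppose $S, S' \subseteq Q$ are finite and disjoint, $f(n) > |S|$ for all $n \geq \ell$, and $\sigma \in \prod_{n < \ell} f(n)$ differs everywhere below $\ell$ from each code of an element of $S$. Then infinitely many elements of $P$ whose codes extend $\sigma$ are related to all of $S$ and none of $S'$. These axioms are consistent because such a $\sigma$ extends to a full code avoiding those of $S$. A back-and-forth argument between $\aleph_0$-saturated models gives completeness and quantifier elimination.

Let $(b_j)$ be an indiscernible sequence of tuples, so that the $b_j$ consist of a common part and pairwise disjoint moving parts. If $\phi(x, b_0)$ has a realization avoiding the moving part of $b_0$, then $\{\phi(x, b_j)\}$ is consistent, as $R$ is binary and corresponding entries have equal codes. Otherwise it is $(|x| + 1)$-inconsistent. It follows that $\phi(x, b)$ divides over $A$ just when all of its realizations meet $b \setminus A$, and that $T_f$ is low.

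\begin{lemma}\label{Tf}
If $\sum_n 1/f(n) < \infty$ then $T_f$ is persistently measured, and otherwise it is not measured. In either case, if $\lambda > \aleph_0$ then no ultrafilter on $\mathcal{C}_{2^\lambda}$ is $(\lambda, \mathcal{C}_{2^\lambda}, T_f)$-moral.
\end{lemma}
\begin{proof}
Suppose the series converges, and let $M \preceq N$ be countable. Build a type over $N$ at random. First decide which variables are equal to which elements of $M$, which of the remaining ones are equal to each other, and whether they lie in $P$ or $Q$; give each of these countably many choices positive probability. Next give the new elements independent, uniformly distributed codes. Finally toss a fair coin for each permitted instance of $R$ involving a new element.

A formula which does not fork over $M$ is implied by one initial choice together with a consistent specification of finitely many instances of $R$ and of the new codes below some $\ell$. We may take $\ell$ as large as we like. For a constant $K$ independent of $\ell$, the codes from $\ell$ onward then permit the required instances of $R$ with probability at least $\prod_{n \geq \ell}(1 - K/f(n)) > 0$. So the formula has positive measure, and Lemma~\ref{Positive} applies. This argument works in every forcing extension.

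Suppose the series diverges. Let $N$ contain an element $b_c \in Q$ with code $c$ for every $c$, and let $\nu$ be any measure on $N$. Let $h_\ell(c)$ be the measure of the set of $x$ whose code differs from $c$ everywhere below $\ell$. For uniformly random $c$, the mean of $h_\ell(c)$ is $\prod_{n < \ell}(1 - 1/f(n))$, which tends to $0$. Hence $\nu(R(x, b_c)) \leq \inf_\ell h_\ell(c) = 0$ for almost all $c$, although $R(x, b_c)$ does not fork over $\emptyset$.

Lastly let $\cU$ be an ultrafilter on $\mathcal{C}_{2^\lambda}$. Index some of the coordinates by $\omega_1 \times \omega$. Let $c_\alpha(n)$ name the generic value at $(\alpha, n)$ modulo $f(n)$, shifted by a constant so that $\|c_\alpha(n) = 0\| \in \cU$. Consider the problem given by the formulas $R(x, y_\alpha)$, where the $y_\alpha$ are distinct elements of $Q$ with codes $c_\alpha$. A finite set $s$ is inconsistent only if its codes take all values at some $n$, which requires $f(n) \leq |s|$. So $\mathbf{a}_s \in \cU$. Given a solution $(\mathbf{b}_\alpha)$ in $\cU$, choose finite conditions $p_\alpha \leq \mathbf{b}_\alpha$. For some $n$, uncountably many of them are pairwise compatible and mention no coordinate $(\beta, n)$. Take a set $s$ of $f(n)$ such indices, and extend $\bigcup_{\alpha \in s} p_\alpha$ so that the $c_\alpha(n)$, $\alpha \in s$, take all values. The resulting condition lies below $\bigcap_{\alpha \in s} \mathbf{b}_\alpha$ and is disjoint from $\mathbf{a}_s$, a contradiction.
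\end{proof}

We come to the main theorem. The positive half follows the plan of \cite{Low}, where problems are solved by generic nonforking types. Here we use a random one.

\begin{lemma}\label{Step}
Let $T$ be low and persistently measured, and let $\cU$ be an ultrafilter on $\cR_Y$. Suppose we are given a $\lambda$-problem for $T$ over $\cR_Y$ with all $\mathbf{a}_s \in \cU$, and a set $Z$ of size $\lambda$ disjoint from $Y$. Then the problem has a solution $(\mathbf{b}_\alpha)$ in $\cR_{Y \cup Z}$ such that $\cU \cup \{\mathbf{b}_\alpha\}_\alpha$ has the finite intersection property.
\end{lemma}
\begin{proof}
The set $q = \{\psi(\overline{y}) : \|\psi\| \in \cU\}$ is a complete type. Let $\overline{d}$ realize it. Then $\{\phi_\alpha(x, \overline{d})\}$ is consistent, so by local character it does not fork over $\overline{d} \restriction J$ for some countable set $J$ of variables. For each finite $s$, Lemma~\ref{Open} gives a formula $\psi_s \in q$ which guarantees, in any forcing extension, that $\phi_s(x, \overline{y})$ does not fork over $\overline{y} \restriction J$.

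Let $G \subseteq \cR_Y$ be generic, and work in $V[G]$. Realize the type $\{\psi : \|\psi\| \in G\}$ by $\overline{c}$ in a model $N$. Choose a measure $\nu$ on $N$ whose null formulas are those forking over $\overline{c} \restriction J$. The formulas $\phi_\alpha(x, \overline{c})$ generate an algebra of size at most $\lambda$, so there is a measure-preserving homomorphism $h$ from this algebra into $\cR_Z = \cR_{Y \cup Z}/G$.

Back in $V$, fix names for these objects, and let $\mathbf{b}_\alpha \in \cR_{Y \cup Z}$ be the element whose image in the quotient is forced to be $h(\phi_\alpha(x, \overline{c}))$. The least element of $\cR_Y$ above $\bigcap_{\alpha \in s} \mathbf{b}_\alpha$ is then $\|\nu(\phi_s(x, \overline{c})) > 0\|$, and
$$\|\psi_s\| \;\leq\; \|\nu(\phi_s(x, \overline{c})) > 0\| \;\leq\; \mathbf{a}_s.$$
The second inequality says that $(\mathbf{b}_\alpha)$ is a solution. Since $\|\psi_s\| \in \cU$, the first says that $\bigcap_{\alpha \in s} \mathbf{b}_\alpha$ meets every element of $\cU$.
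\end{proof}

For the converse we must extract a measure on all nonforking formulas, which may be badly inconsistent with one another, from an ultrafilter that only solves consistent problems. We will do so by spreading the formulas over independent copies of the model. The next lemma makes formulas from different copies consistent.

\begin{lemma}\label{Cover}
Let $T$ be simple, $M$ a countable model, $\phi(x, y)$ a formula and $n < \omega$. The types $\tp(b/M)$ such that $\phi(x, b)$ does not fork over $M$ can be covered by countably many sets $\cO$ with the following property: if $b_0, \ldots, b_{r-1}$ are independent over $M$, $r \leq n$, and each $\tp(b_i/M) \in \cO$, then $\bigwedge_{i < r} \phi(x, b_i)$ is consistent.
\end{lemma}
\begin{proof}
We may take $r = n$, by adding independent conjugates. We use the local ranks $D(\cdot, \delta, k)$. They are finite, and an extension of a type is nonforking just when it preserves all of them. The rank of a type is the least rank of a formula in it, and ``$D(\chi(y, c), \delta, k) \geq m$'' is a type-definable condition on $c$. So for fixed $\delta, k, m$, the condition
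$$D(\tp(b_i/M b_{<i}), \delta, k) \geq m \quad \mbox{for all } i < n$$
is expressed by a partial type $\Sigma_{\delta, k, m}(b_0, \ldots, b_{n-1})$ over $M$.

Let $q$ be one of the types to be covered. Suppose all the $b_i$ realize $q$, and together they satisfy $\Sigma_{\delta, k, D(q, \delta, k)}$ for all $\delta, k$. Then they are independent over $M$. Extend $\phi(x, b_0)$ to a complete type over $M b_0$ which does not fork over $M$. Its conjugates over the sets $M b_i$ agree on $M$, so $\bigwedge_i \phi(x, b_i)$ is consistent by the independence theorem. By compactness, one formula $\theta \in q$ and a finite set $F$ of triples $(\delta, k, D(q, \delta, k))$ suffice for this conclusion. Put
$$\cO = \{q' : \theta \in q' \mbox{ and } D(q', \delta, k) \geq m \mbox{ for all } (\delta, k, m) \in F\}.$$
Then $q \in \cO$, and independent realizations of types in $\cO$ satisfy $\theta$ and each $\Sigma_{\delta, k, m}$ with $(\delta, k, m) \in F$. There are only countably many pairs $(\theta, F)$.
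\end{proof}

The following diagonal argument, which is in the spirit of Shelah's black boxes, is the heart of the proof.

\begin{lemma}\label{Necessity}
Suppose $T$ is simple and not persistently measured. Then there is a cardinal $\kappa$ such that whenever $\lambda \geq \kappa$ and $|X| \geq \kappa$, no ultrafilter on $\cR_X$ is $(\lambda, \cR_X, T)$-moral.
\end{lemma}
\begin{proof}
By Lemma~\ref{Positive} and weak homogeneity, there are a formula $\phi(x, y)$, an infinite cardinal $\kappa = \kappa^{\aleph_0}$ and a set $Y$ with $|Y| \leq \kappa$, such that $\cR_Y$ forces the following. There are $M \preceq N \models T$, with $M$ countable and the universe of $N$ contained in $\kappa$, such that no measure on $N$ is positive on all the $\phi(x, b)$ which do not fork over $M$. Let $\lambda, |X| \geq \kappa$, and suppose $\cU$ is $(\lambda, \cR_X, T)$-moral. We may assume $Y \subseteq X$.

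Work for a moment in the extension by $\cR_Y$. Measures are closed under countable convex combinations, so for each $n$ we can pick one of the sets $\cO$ of Lemma~\ref{Cover} for which $O_n = \{b \in N^y : \tp(b/M) \in \cO\}$ satisfies:
\begin{itemize}
\item[$(*)_n$] No measure on $N$ is positive on $\phi(x, b)$ for all $b \in O_n$.
\end{itemize}
In particular $O_n$ is nonempty.

In $V$, fix names for $M$, $N$ and the $O_n$. Let $\Lambda_n$ contain one representative of each $\cR_Y$-name for an element of $O_n$, up to forced equality. By the chain condition, $|\Lambda_n| \leq \kappa$. A \emph{node} of length $n$ is an element of $\prod_{i < n} \Lambda_i$, and a \emph{branch} is an element of $\prod_{i < \omega} \Lambda_i$, always taken in $V$. There are at most $\kappa$ branches. For each node $\sigma$ choose a name $f_\sigma$ for an elementary embedding of $N$ over $M$ into one large model, in such a way that the images are forced to be independent over $M$.

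Let $(\mathbf{e}_n : n < \omega)$ be a partition of $1$ in $\cR_X$ with no member in $\cU$. We define an $\cR_X$-type in variables $y_\eta$, one tuple for each branch, by letting $y_\eta$ be $f_{\eta \restriction n}(\eta(n))$ on $\mathbf{e}_n$. That is,
$$\|\psi(y_{\eta_1}, \ldots, y_{\eta_r})\| = \bigcup_n \; \mathbf{e}_n \cap \|\psi(f_{\eta_1 \restriction n}(\eta_1(n)), \ldots, f_{\eta_r \restriction n}(\eta_r(n)))\|_{\cR_Y}.$$
Consider the problem given by the formulas $\phi(x, y_\eta)$, and let $s$ be a finite set of branches. For all sufficiently large $n$ we have $n \geq |s|$ and the nodes $\eta \restriction n$, $\eta \in s$, are distinct. For such $n$, Lemma~\ref{Cover} gives $\mathbf{e}_n \leq \mathbf{a}_s$. Thus $\mathbf{a}_s \in \cU$, and by morality there is a solution $(\mathbf{b}_\eta)$ in $\cU$. We will find a branch with $\mathbf{b}_\eta = 0$.

Fix a node $\sigma$ of length $n$ and a generic $G \subseteq \cR_Y$. Call $b \in O_n$ \emph{visible} if there is a branch $\eta$ extending $\sigma$ such that $\eta(n)^G = b$ and $\mathbf{b}_\eta \cap \mathbf{e}_n$ is nonzero in $\cR_X/G$. We claim that some $b \in O_n$ is not visible.

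Suppose otherwise. For each $b \in O_n$ choose a witness $\eta_b$, and let $\mathbf{d}_b$ be the image of $\mathbf{b}_{\eta_b} \cap \mathbf{e}_n$ in $\cR_X/G$. Let $F \subseteq O_n$ be finite with $\bigcap_{b \in F} \mathbf{d}_b \neq 0$. Since $(\mathbf{b}_\eta)$ is a solution and all the $\eta_b$ pass through $\sigma$,
$$\mathbf{e}_n \cap \bigcap_{b \in F} \mathbf{b}_{\eta_b} \;\leq\; \Big\|\exists x \bigwedge_{b \in F} \phi(x, f_\sigma(\eta_b(n)))\Big\|_{\cR_Y}.$$
So the right side belongs to $G$. As $f_\sigma$ is elementary, $\{\phi(x, b) : b \in F\}$ is realized in $N$.

Now let $m$ be the measure on $\cR_X/G$, and let $F \subseteq O_n$ be any finite set. For each atom $\mathbf{t}$ of the algebra generated by $\{\mathbf{d}_b : b \in F\}$, put mass $m(\mathbf{t})$ on a point of $N^x$ satisfying $\phi(x, b)$ for all $b \in F$ with $\mathbf{t} \leq \mathbf{d}_b$. This defines a measure $\nu_F$ on $N$ with $\nu_F(\phi(x, b)) \geq m(\mathbf{d}_b)$ for $b \in F$. The space of measures is compact, so some $\nu$ satisfies $\nu(\phi(x, b)) \geq m(\mathbf{d}_b) > 0$ for all $b \in O_n$. This contradicts $(*)_n$ and proves the claim.

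By the maximal principle, there is $\tau_\sigma \in \Lambda_n$ which is forced not to be visible. If a branch $\eta$ extends $\sigma$ and has $\eta(n) = \tau_\sigma$, then $\mathbf{b}_\eta \cap \mathbf{e}_n$ is forced to vanish in the quotient, and so it is $0$. Define a branch recursively by $\eta(n) = \tau_{\eta \restriction n}$. Then $\mathbf{b}_\eta \cap \mathbf{e}_n = 0$ for every $n$. Hence $\mathbf{b}_\eta = 0$, although $\mathbf{b}_\eta \in \cU$.
\end{proof}

\begin{theorem}\label{Main}
For every sufficiently large $\lambda$ there is a regular ultrafilter on $\lambda$ which saturates a complete countable theory $T$ if and only if $T$ is low and persistently measured. In particular, these theories form a dividing line in Keisler's order.
\end{theorem}
\begin{proof}
Up to renaming symbols there are only $2^{\aleph_0}$ countable theories. Let $\lambda$ be uncountable and at least as large as all the cardinals given by Lemma~\ref{Necessity}. Put $X = 2^\lambda \times \lambda$ and $X_\xi = \xi \times \lambda$, so that $|\cR_X| = 2^\lambda$. Since $2^\lambda$ has cofinality greater than $\lambda$, each subset of $\cR_X$ of size at most $\lambda$ lies in some $\cR_{X_\xi}$ with $\xi < 2^\lambda$.

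List the $\lambda$-problems over $\cR_X$, for all low and persistently measured theories, in order type $2^\lambda$ and with each one occurring cofinally often. We build an increasing chain of ultrafilters $\cU_\xi$ on $\cR_{X_\xi}$. If the $\xi$-th problem takes its values in $\cR_{X_\xi}$ and has all $\mathbf{a}_s \in \cU_\xi$, use Lemma~\ref{Step} to choose $\cU_{\xi + 1}$ containing a solution. At all other stages take any ultrafilter extending the earlier ones. Then $\cU = \bigcup_\xi \cU_\xi$ is an ultrafilter on $\cR_X$ which is $(\lambda, \cR_X, T)$-moral for every low, persistently measured $T$.

Conversely, if $\cU$ is $(\lambda, \cR_X, T)$-moral, then $T$ is low by Theorem~\ref{NonLow}, and then persistently measured by Lemma~\ref{Necessity}. Theorem~\ref{Separation} now gives the regular ultrafilter.
\end{proof}

\begin{corollary}
The following hold in ZFC.
\begin{enumerate}
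\item If $T_0 \trianglelefteq T_1$, where $T_1$ is simple and has the fractional Helly property, then $T_0$ is measured. In particular $T_0$ is not any $T_{n,k}$.
\item If $\sum_n 1/f(n) < \infty$ and $\sum_n 1/g(n) = \infty$, then $T_g \not\trianglelefteq T_f$.
\item If $\sum_n 1/f(n) < \infty$, then $T_f$ is incomparable with every $T_{n,k}$.
\end{enumerate}
\end{corollary}
\begin{proof}
Items 1 and 2, and the relation $T_{n,k} \not\trianglelefteq T_f$, follow from Theorem~\ref{Main} with Lemmas~\ref{Examples}, \ref{Hypergraphs} and \ref{Tf}. The relation $T_f \not\trianglelefteq T_{n,k}$ is witnessed on the Cohen algebra, by Theorems~\ref{Separation} and \ref{Cohen} and the last part of Lemma~\ref{Tf}.
\end{proof}

\end{document}
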